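\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ep}{E^{\times}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ot}{\otimes}

\numberwithin{equation}{section}

\begin{document}

\title[]{Purity for configuration spaces of a punctured elliptic curve from residues and its zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ep$ be a complex elliptic curve with one point removed. Cheong and Huang proved that the $i$-th cohomology group of the unordered configuration space $\Conf^{n}(\Ep)$ is pure of weight $\lfloor 3i/2 \rfloor$, and they deduced rational generating functions for its Betti and Hodge numbers. We give a short proof by induction on $n$, with no spectral sequence and no algebraic model for the cohomology. Two Gysin sequences show that a nonzero class of degree $i$ and weight $m$ satisfies $|3i-2m| \leq 1$, and the zeta function of $\Ep$ excludes the case $3i-2m=-1$.
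\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
Every positive integer is uniquely a square-free integer times a square. The same holds for effective divisors on a smooth curve $X$ over a finite field $\bF_q$, where the square-free divisors of degree $n$ are the points of the unordered configuration space $\Conf^n(X)$. In terms of the zeta series $Z_X(t)$, this says that
\[
\sum_{n=0}^{\infty} |\Conf^n(X)(\bF_q)|\, t^n = \frac{Z_X(t)}{Z_X(t^2)}.
\]
A point count sees only an alternating sum of cohomology groups, but the groups can be separated if different degrees carry different weights. This happens for the affine line, where $H^i$ of the configuration space has weight $2i$ (see \cite{CEF}). Cheong and Huang \cite{CH} discovered that it also happens in genus $1$. The purpose of this paper is to give a simpler proof of their two theorems, which we now state.

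Let $E$ be a complex elliptic curve, let $\Ep$ be the complement of a point, and put $w(i) := \lfloor 3i/2 \rfloor$. We write $h^i$ for Betti numbers and $h^{p,q}$ for the Hodge numbers of a mixed Hodge structure.

\begin{thm}[Cheong--Huang]\label{main1}
We have
\[
\sum_{n,i \geq 0} (-1)^i h^i(\Conf^n(\Ep))\, u^{2n-w(i)} t^n = \frac{(1-ut)^2(1-u^2t^2)}{(1-ut^2)^2(1-u^2t)}
\]
and
\[
\sum_{n,i,p,q \geq 0} (-1)^i h^{n-p,n-q}(H^i(\Conf^n(\Ep)))\, x^p y^q u^{2n-w(i)} t^n
= \frac{(1-xut)(1-yut)(1-xyu^2t^2)}{(1-xut^2)(1-yut^2)(1-xyu^2t)}.
\]
\end{thm}

Both formulas follow from a purity statement.

\begin{thm}[Cheong--Huang]\label{main2}
For all $n, i \geq 0$, the mixed Hodge structure on $H^i(\Conf^n(\Ep))$ is pure of weight $w(i)$.
\end{thm}

\begin{rmk}
Here is the idea of our proof. Say that a class of degree $i$ and weight $m$ has \emph{defect} $3i-2m$. Theorem \ref{main2} asserts that only the defects $0$ and $1$ occur, and we induct on $n$. Taking residues where two points collide shows that every class of positive defect lies in the ideal generated by $H^1(\Ep)$, for a natural product that adds numbers of points. This ideal has square zero, so no defect exceeds $1$. Taking residues where a point meets the puncture shows that no defect is below $-1$. This window is too narrow for any cancellation in the zeta function, which then shows that defect $-1$ does not occur.
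\end{rmk}

\subsection{Related works and future directions}
The Betti numbers go back to B\"odigheimer and Cohen \cite{BC}; see also \cite{DK}. The proof of Theorem \ref{main2} in \cite{CH} starts from Totaro's presentation of a Leray spectral sequence \cite{Tot}. It finds a spanning set for the $S_n$-invariants using the cohomology of braid groups, proves a linear independence statement, and computes the differential. Huang and Ramos \cite{HR} extended that method to every genus, and Pagaria \cite{Pag} used the same model for the unpunctured curve $E$. The algebra becomes shorter if one starts from a Chevalley--Eilenberg complex, as in Getzler \cite{Get} and Knudsen \cite{Knu}, or from Banerjee's spectral sequence \cite{Ban}. The work then lies in constructing that complex, matching it with the weight filtration, and identifying its differential. Our argument uses none of these results and no previously known Betti numbers of configuration spaces. It never has to show that a class or a differential is nonzero.

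Several ingredients are borrowed. The computation in Proposition \ref{zeta} and the deduction of Theorem \ref{main1} follow \cite[Section 2]{CH}, which builds on Macdonald \cite{Mac}, Cheah \cite{Che}, and Vakil and Wood \cite{VW}. The defect appears in \cite{CH} as the difference of the two spectral sequence indices, and our classes $\tilde v$ correspond to the elements $x_{12}, y_{12}$ there. The product we use is a normalization of the familiar transfer product (compare \cite{GSS}). Deleting divisors and taking residues is standard in the theory of arrangements, and both the Gysin sequence of a puncture (see, e.g., \cite{IR}) and the splitting off of a factor $E$ by translation are well known. What we believe to be new is the inductive bound of Proposition \ref{upper}, together with the use of the zeta function as an input to the proof of purity.

The genus enters through Corollary \ref{mod3} and Lemmas \ref{square} and \ref{lower}. It would be interesting to know whether a similar induction recovers the formulas of \cite{HR} in higher genus, where purity fails.

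\subsection{Organization of the paper}
Section \ref{implication} contains the zeta function computation and reduces Theorem \ref{main1} to Theorem \ref{main2}. Section \ref{gysin} sets up the two Gysin sequences, and Section \ref{proof} proves Theorem \ref{main2}.

\section{Theorem \ref{main2} implies Theorem \ref{main1}}\label{implication}

From now on, varieties are complex and quasi-projective, and cohomology has rational coefficients. After a translation, we may assume that the puncture is the origin, and we write $X := \Ep = E \sm \{0\}$.

We use the following standard properties of Deligne's mixed Hodge structures \cite{Del,PS}. They are functorial and compatible with cup products and K\"unneth isomorphisms. The functor $\Gr^W$ is exact and commutes with tensor products. For a finite group $G$ acting on $Y$, we have $H^i(Y/G) = H^i(Y)^G$, and likewise with compact supports. If $Y$ is smooth of dimension $n$, then Poincar\'e duality gives $h^{p,q}(H^{2n-i}_c(Y)) = h^{n-p,n-q}(H^i(Y))$. Finally, the polynomial
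\[
\chi(Y) := \sum_{i,p,q \geq 0} (-1)^i h^{p,q}(H^i_c(Y))\, x^p y^q
\]
is multiplicative in products and additive over locally closed decompositions. In particular, it is preserved by bijective morphisms, since these become isomorphisms after stratifying.

\subsection{The zeta function}
The two statements in this subsection do not assume purity.

\begin{prop}\label{zeta}
We have
\begin{equation}\label{K}
\sum_{n,i,p,q \geq 0} (-1)^i h^{n-p,n-q}(H^i(\Conf^n(X)))\, x^p y^q t^n
= \frac{(1-xt)(1-yt)(1-xyt^2)}{(1-xt^2)(1-yt^2)(1-xyt)}.
\end{equation}
\end{prop}

\begin{proof}
By Poincar\'e duality, the left side is $K(t) := \sum_n \chi(\Conf^n(X))t^n$. The nonzero compactly supported cohomology groups of $X$ are $H^1_c(X) = H^1(E)$, of types $(1,0)$ and $(0,1)$, and $H^2_c(X) = H^2(E)$, of type $(1,1)$. Since $H^{\bullet}_c(\Sym^n(X))$ is the $n$-th graded symmetric power of $H^{\bullet}_c(X)$, we get
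\[
Z(t) := \sum_{n \geq 0} \chi(\Sym^n(X))t^n = \frac{(1-xt)(1-yt)}{1-xyt}.
\]
The map $(C,C') \mapsto C + 2C'$ on divisors is a bijective morphism from $\bigsqcup_k \Conf^{n-2k}(X) \times \Sym^k(X)$ to $\Sym^n(X)$. Hence $K(t)Z(t^2) = Z(t)$.
\end{proof}

\begin{cor}\label{mod3}
If $m \equiv 2 \pmod 3$, then $\sum_i (-1)^i \dim \Gr^W_m H^i(\Conf^n(X)) = 0$ for every $n$.
\end{cor}

\begin{proof}
Replacing $(x,y,t)$ by $(u^{-1},u^{-1},u^2t)$ in \eqref{K} gives
\[
\sum_{n,i,m} (-1)^i \dim \Gr^W_m H^i(\Conf^n(X))\, u^m t^n
= \frac{1 - 2ut + 2u^3t^3 - u^4t^4}{(1-t)(1-u^3t^2)^2}.
\]
In the expansion of the right side, every exponent of $u$ is $0$ or $1$ modulo $3$.
\end{proof}

\subsection{Deduction of Theorem \ref{main1}}
By Theorem \ref{main2}, each nonzero term on the left side of \eqref{K} has $p+q = 2n-w(i)$. Replacing $(x,y)$ by $(xu,yu)$ therefore gives the second formula of Theorem \ref{main1}. Setting $x=y=1$ in it gives the first. \qed

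\section{Two Gysin sequences}\label{gysin}

\subsection{Recalling residues}
If $D$ is a smooth closed divisor in a smooth variety $Y$, the Gysin sequence
\begin{equation}\label{gys}
H^i(Y) \longrightarrow H^i(Y \sm D) \xrightarrow{\ \Res\ } H^{i-1}(D)(-1) \longrightarrow H^{i+1}(Y)
\end{equation}
is an exact sequence of mixed Hodge structures \cite{Del,PS}. The residue commutes with pullback along smooth morphisms $Y' \to Y$, such as open immersions. It satisfies $\Res(\beta \cup \alpha) = \Res(\beta) \cup \alpha|_D$ whenever $\alpha$ is a class on all of $Y$.

For any variety $Y$, put
\[
\cH(Y) := \bigoplus_{i,m} \Gr^W_m H^i(Y),
\]
and give the summand $\Gr^W_m H^i(Y)$ the \textbf{defect} $3i-2m$. For a space $M$ graded by defect, $M^d$ denotes the part of defect $d$, and $M^{\geq d}$ and $M^{\leq d}$ have the evident meaning. Pullbacks preserve the defect, and defects add under products. A residue lowers $i$ by $1$ and $m$ by $2$, so \emph{it raises the defect by $1$}. For example, $\cH(E)$ has defects $0,1,2$, and
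\[
\cH(X) = \bQ \oplus V, \qquad V := H^1(X) = H^1(E),
\]
with $\bQ$ in defect $0$ and $V$ in defect $1$.

Suppose that a finite group $G$ acts on $Y$ and transitively permutes some pairwise disjoint smooth divisors, whose union has complement $U$. Let $D$ be one of them and let $G_D$ be its stabilizer. An invariant class on the union is determined by its restriction to $D$. Thus, applying $\Gr^W$ to \eqref{gys} and taking invariants gives an exact sequence
\begin{equation}\label{inv}
\cH(Y)^G \longrightarrow \cH(U)^G \xrightarrow{\ \Res\ } \cH(D)^{G_D}.
\end{equation}

\subsection{Collisions and the puncture}
Let $F(Y,n) \subset Y^n$ be the space of tuples $(z_1,\dots,z_n)$ of distinct points, and let $F_n := F(X,n)$. Define
\[
A_n := \cH(F_n)^{S_n} = \cH(\Conf^n(X)) \quad (n \geq 0), \qquad B_n := \cH(F_n)^{S_{n-1}} \quad (n \geq 1),
\]
where $S_{n-1}$ permutes $z_2,\dots,z_n$. Thus $A_n \subset B_n$ for $n \geq 1$, while $A_0 = \bQ$ and $A_1 = \bQ \oplus V$. We also put $A_{-1} := 0$ and $B_0 := 0$. For $\alpha \in \cH(F_k)$ and $\beta \in \cH(F_l)$, let $\alpha \times \beta$ denote the restriction of their exterior product to $F_{k+l} \subset F_k \times F_l$.

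Let $n \geq 1$. The complement of $F_n$ in $X \times F_{n-1}$ is the disjoint union of the divisors $D_j := \{z_1 = z_j\}$ for $2 \leq j \leq n$. The coordinates $(z_2,\dots,z_n)$ identify $D_2$ with $F_{n-1}$. Hence \eqref{inv}, for $G = S_{n-1}$, reads
\begin{equation}\label{collide}
A_1 \ot A_{n-1} \xrightarrow{\ \times\ } B_n \xrightarrow{\ \rho\ } B_{n-1},
\end{equation}
where $\rho$ is the residue along $D_2$. (For $n=1$ there are no divisors, and the first map is an isomorphism.)

Similarly, the complement of $F_n$ in $F(E,n)$ is the disjoint union of the divisors $\{z_j = 0\} \simeq F_{n-1}$ for $1 \leq j \leq n$. Here \eqref{inv}, for $G = S_n$, reads
\begin{equation}\label{puncture}
\cH(F(E,n))^{S_n} \longrightarrow A_n \xrightarrow{\ \Res\ } A_{n-1}.
\end{equation}

\section{Proof of Theorem \ref{main2}}\label{proof}

\subsection{Setup and goal}
Let $e := \frac{1}{n!}\sum_{\sigma \in S_n} \sigma$ be the projection of $\cH(F_n)$ onto $A_n$. We give $A := \bigoplus_n A_n$ the product
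\[
a \cdot b := e(a \times b).
\]
Permuting the coordinates within either factor does not change the average, so $e(\alpha \times \beta) = e(\alpha) \cdot e(\beta)$ for all $\alpha$ and $\beta$. It follows that the product is associative. It is graded-commutative, because a permutation carries $\alpha \times \beta$ to $\pm\, \beta \times \alpha$, and defects add under it. A product of subspaces will mean the span of the products of their elements.

\medskip
\noindent\textbf{Goal.} We have $m = w(i)$ exactly when $3i-2m \in \{0,1\}$. So we must show that $A_n = A_n^0 \oplus A_n^1$ for all $n$.

\subsection{Special elements}
The first lemma takes place on $F_2$, and the second is built from a class on $F_2$.

\begin{lem}\label{square}
We have $V \cdot V = 0$ in $A$.
\end{lem}

\begin{proof}
For $v \in V$, let $v_1, v_2$ be its pullbacks to $F_2$ under the two projections. The difference map $F_2 \to X$, $(z_1,z_2) \mapsto z_1 - z_2$, pulls $v$ back to $v_1 - v_2$, since the same is true of the difference map $E \times E \to E$. For $v, v' \in V$ we have $v \cup v' \in H^2(X) = 0$. Pulling this back along the three maps gives
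\[
0 = (v_1 - v_2) \cup (v'_1 - v'_2) = -(v_1 \cup v'_2 + v_2 \cup v'_1) = -2\, v \cdot v'. \qedhere
\]
\end{proof}

\begin{lem}\label{lift}
Let $n \geq 1$. Every element of $V \times A^1_{n-2}$ equals $\rho(b)$ for some $b \in B_n^1$ with $e(b) \in A_2 \cdot A^1_{n-2}$.
\end{lem}

\begin{proof}
We may assume that $n \geq 2$ and that the element is $v \times a$ with $v \in V$ and $a \in A^1_{n-2}$. Since $H^3(X \times X) = 0$, the sequence \eqref{gys} for the diagonal of $X \times X$ gives a class $\tilde v \in \cH(F_2)$ of defect $0$ with residue $v$. Put
\[
b := \sum_{j=2}^n \tilde v(z_1,z_j) \cup a(z_2,\dots,\widehat{z_j},\dots,z_n),
\]
where the arguments indicate the projections along which we pull back. The group $S_{n-1}$ permutes the summands, so $b \in B_n^1$, and $e(b) = (n-1)\, e(\tilde v) \cdot a$. The $j$-th summand is defined on the complement of $D_j$ in $X \times F_{n-1}$, so for $j \neq 2$ it has no residue along $D_2$. The summand with $j=2$ has residue $v \times a$, because $a(z_3,\dots,z_n)$ is defined on all of $X \times F_{n-1}$. Thus $\rho(b) = v \times a$.
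\end{proof}

\subsection{Bounds on the defect}
The upper bound is the main step.

\begin{prop}\label{upper}
For every $n \geq 0$:
\begin{enumerate}
\item $B_n^{\geq 2} = V \times A^1_{n-1}$, and in particular $B_n^{\geq 3} = 0$;
\item $A_n^{\geq 1} \subset V \cdot A_{n-1}$;
\item $A_n^{\geq 2} = 0$.
\end{enumerate}
\end{prop}

\begin{proof}
The case $n=0$ is trivial. Let $n \geq 1$, and assume the three statements for smaller $n$.

(1) The map $\rho$ sends $B_n^{\geq 2}$ into $B_{n-1}^{\geq 3} = 0$. By \eqref{collide}, the space $B_n^{\geq 2}$ is therefore the image of $(A_1 \ot A_{n-1})^{\geq 2}$, which equals $V \ot A^1_{n-1}$ because $A_{n-1}^{\geq 2} = 0$.

(2) Let $c \in A_n^{\geq 1} \subset B_n^{\geq 1}$. Then $\rho(c) \in B_{n-1}^{\geq 2} = V \times A^1_{n-2}$, so Lemma \ref{lift} gives $b \in B_n^1$ with $\rho(b) = \rho(c)$ and $e(b) \in A_2 \cdot A^1_{n-2}$. By \eqref{collide}, the class $c-b$ comes from
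\[
(A_1 \ot A_{n-1})^{\geq 1} \subset A_1 \ot A^1_{n-1} + V \ot A_{n-1}.
\]
Averaging, we obtain
\[
c = e(b) + e(c-b) \in A_2 \cdot A^1_{n-2} + A_1 \cdot A^1_{n-1} + V \cdot A_{n-1}.
\]
By induction, $A^1_{n-2}$ and $A^1_{n-1}$ lie in the ideal $V \cdot A$. Hence so does $c$.

(3) By (2) for $n$ and for $n-1$, we have $A_n^{\geq 2} \subset V \cdot A_{n-1}^{\geq 1} \subset V \cdot V \cdot A$. This is zero by Lemma \ref{square}.
\end{proof}

\begin{lem}\label{lower}
Let $n \geq 1$. If $A_{n-1}^{\leq -1} = 0$, then $A_n^{\leq -2} = 0$.
\end{lem}

\begin{proof}
The map $(z_1,\dots,z_n) \mapsto (z_1; z_2-z_1,\dots,z_n-z_1)$ is an $S_{n-1}$-equivariant isomorphism $F(E,n) \simeq E \times F_{n-1}$. So the first term of \eqref{puncture} embeds in $\cH(E) \ot A_{n-1}$, which has no negative defects. A class in $A_n^{\leq -2}$ has its residue in $A_{n-1}^{\leq -1} = 0$. It therefore comes from that first term, and so it vanishes.
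\end{proof}

\subsection{Proof of Theorem \ref{main2}}
We show by induction that $A_n$ has only the defects $0$ and $1$. This is clear for $n=0$. If it holds for $n-1$, then Proposition \ref{upper}(3) and Lemma \ref{lower} give
\[
A_n = A_n^{-1} \oplus A_n^0 \oplus A_n^1.
\]
The defect $3i-2m$ is congruent to the weight $m$ modulo $3$, so $A_n^{-1}$ is the sum of the parts of $A_n$ of weight $m \equiv 2 \pmod 3$. For such an $m$, the group $\Gr^W_m H^i(\Conf^n(X))$ can be nonzero only in the single degree $i = (2m-1)/3$. By Corollary \ref{mod3}, it is zero in that degree too. Hence $A_n^{-1} = 0$. \qed

\end{document}
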